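\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\def\CalB{{\mathcal{B}}}
\def\CalC{{\mathcal{C}}}
\def\CalE{{\mathcal{E}}}
\def\CalI{{\mathcal{I}}}
\def\CalK{{\mathcal{K}}}
\def\CalM{{\mathcal{M}}}
\def\CalP{{\mathcal{P}}}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\hofib}{hofib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{pf}[1][Proof]{\par{\bf #1}\ }{\hfill$\square$\par\bigskip}

\begin{document}
\title{\bf Symmetric Homology of Group Algebras:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note gives a short proof that, for every group $G$ and commutative ring $k$,
the symmetric homology of $k[G]$ is the homology of
$\Omega\Omega^\infty S^\infty(BG)$. The path fibration over
$\Omega^\infty S^\infty(BG)$ is written down as a functor between two categories of
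finite sets. Quillen's Theorem B identifies its fiber, and his Theorem A shows that
its total space is contractible. No resolution of $G$, operad action or
$\infty$-category is needed.
\end{abstract}

Symmetric homology is the homology theory of algebras attached to the crossed
simplicial group $\Delta S$ of Fiedorowicz and Loday \cite{FL}. It was introduced by
Fiedorowicz \cite{F} and developed by Ault and Fiedorowicz \cite{AF}, whose main
theorem ties it to stable homotopy theory. To state that theorem we use Pirashvili's
description of $\Delta S$ \cite{Pir}. All finite sets below are taken from a fixed
universe, so that our categories are small.

\bigskip

{\bf Definition 1} An {\it ordered map\/} $f:X\to X'$ of finite sets is a function
with a total order on each fiber. In a composite $f'f$, the fiber over $x''$ is
ordered by concatenating the fibers $f^{-1}(x')$ as $x'$ runs through
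$f'^{-1}(x'')$ in order. An injection is an ordered map in just one way. The sets
$[n]=\{0,\dots,n\}$, $n\ge0$, and the ordered maps between them form the category
$\Delta S$.

\bigskip

{\bf Definition 2} For an algebra $A$ over a commutative ring $k$, let $B^{sym}A$ be
the functor $[n]\mapsto A^{\otimes n+1}$ on $\Delta S$, where an ordered map acts by
multiplying the factors in each fiber in order. An empty product is $1$. The
{\it symmetric homology\/} of $A$ is
$HS_*(A)=\mathrm{Tor}_*^{\Delta S}(\underline{k},B^{sym}A)$, where $\underline{k}$ is
the constant contravariant functor.

\bigskip

Our aim is the following result, which is Theorem 2 of \cite{AF}.

\begin{theorem}\label{main}
For every group $G$ and every commutative ring $k$ there is an isomorphism, natural
in $G$,
$$HS_*(k[G])\cong H_*(\Omega\Omega^\infty S^\infty(BG);k).$$
\end{theorem}

The theorem goes back to \cite{F}, and a full proof was published by Ault \cite{A}.
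That proof first treats free monoids, keeping track of the actions of two operads.
It then resolves $G$ by free monoids and identifies the resulting two-sided bar
construction by May's theory of iterated loop spaces \cite{May}. Berest and Ramadoss
\cite{BR} have recently carried out the comparison with a bar construction for all
algebras.

A second route comes from work of Angelini-Knoll, Merling and P\'eroux \cite{AMP},
continued with Chan and Gerhardt in \cite{ACGMP}. Using Lurie's theory of
$\infty$-operads, they show that the homotopy colimit of the symmetric bar
construction is the free $E_\infty$-algebra on an $E_1$-algebra. Theorem~\ref{main}
then follows by comparing universal properties, given the recognition principles for
loop spaces and infinite loop spaces.

The proof below dispenses with the passage from $E_1$ to $E_\infty$ structures, on
which both routes rest. We exhibit three categories forming a fibration sequence
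$$\CalC\longrightarrow\CalE\stackrel{q}{\longrightarrow}\CalB,$$
where $\CalC$ computes $HS_*(k[G])$, $\CalE$ is contractible, and $\CalB$ is a
standard model of $\Omega^\infty S^\infty(BG)$. This plan is borrowed from Quillen's
proof that his two definitions of $K$-theory agree \cite{Gr}. The contribution of
this note is the category $\CalE$, together with
Propositions~\ref{fiber}--\ref{total}.

We write $|\mathcal{X}|$ for the realization of the nerve of a category
$\mathcal{X}$, and apply homotopical terms to categories and functors through it.
Natural transformations give homotopies. Hence a functor with an adjoint is a
homotopy equivalence, and a category with an initial or terminal object is
contractible. For a functor $F:\mathcal{X}\to\mathcal{Y}$, let $y\backslash F$ be the
category of pairs $(x,\,y\to Fx)$ and $F/y$ that of pairs $(x,\,Fx\to y)$. We use
Quillen's two theorems \cite[\S1]{Q} in the following form.

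\begin{itemize}
\item[(A)] If all the $y\backslash F$ are contractible, or all the $F/y$ are, then $F$
is a homotopy equivalence. (For the inclusion of a full subcategory, the condition is
automatic when $y$ lies in the subcategory.)
\item[(B)] If every morphism $y\to y'$ induces a homotopy equivalence
$y'\backslash F\to y\backslash F$, then the canonical map from $|y\backslash F|$ to
the homotopy fiber of $|F|$ over $y$ is a weak equivalence.
\end{itemize}

From now on $G$ is fixed. We begin with the fiber.

\bigskip

{\bf Definition 3} A {\it labeled set\/} is a pair $(X,a)$, with $X$ a finite set,
possibly empty, and $a\in G^X$. For an ordered map $f:X\to X'$, define
$f_*a\in G^{X'}$ by multiplying the labels in each fiber in order. The category
$\CalC$ has the labeled sets as objects. A morphism $(X,a)\to(X',a')$ is an ordered
map $f$ with $f_*a=a'$.

\begin{prop}\label{tor}
$HS_*(k[G])\cong H_*(|\CalC|;k)$, naturally in $G$.
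\end{prop}

\begin{pf}
Resolve $\underline{k}$ by the functor which sends $[n]$ to the chains on the nerve of
the contractible category $[n]\backslash\Delta S$. In each degree this is a sum of
representable functors, and so is projective. Its tensor product with $B^{sym}k[G]$
has as basis in degree $r$ the strings $[n_0]\to\dots\to[n_r]$ together with a
labeling of $[n_0]$. This is the chain complex of the nerve of the full subcategory of
$\CalC$ on the objects $([n],a)$, which is equivalent to the full subcategory
$\CalC'$ of nonempty labeled sets.

Adding one new point with label $1$ is a functor $\CalC\to\CalC'$. It is homotopy
inverse to the inclusion, since the maps $X\to X\amalg\{*\}$ give natural
transformations from the identity to both composites.
\end{pf}

This description is known \cite{AF,A}, and so is the following model for the base.
Note that for an injection $j:T\to T'$, the map $j_*:G^T\to G^{T'}$ is the
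homomorphism which extends by $1$.

\bigskip

{\bf Definition 4} The category $\CalB$ has the finite sets as objects. A morphism
$T\to T'$ is a pair $(j,g)$, with $j:T\to T'$ an injection and $g\in G^{T'}$.
Composition is given by $(j',g')\circ(j,g)=(j'j,\;j'_*(g)\,g')$. The base point is
the empty set.

\begin{prop}\label{base}
$|\CalB|$ is naturally weakly equivalent to $\Omega^\infty S^\infty(BG)$.
\end{prop}

This is a case of the Barratt--Priddy--Quillen theorem, in the form given to it by
Schlichtkrull \cite{S}. It is our only input from stable homotopy theory, and it has
nothing to do with $\Delta S$. For completeness we derive it from the classical form
\cite{BE}: if $Y$ is a connected pointed simplicial set, then the realization of
$$\Gamma^+Y=\Big(\coprod_{n\ge0}E\Sigma_n\times_{\Sigma_n}Y^n\Big)\Big/
(\mbox{deletion of base points})$$
is naturally weakly equivalent to $\Omega^\infty S^\infty|Y|$.

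\bigskip

\begin{pf}
Let $\CalI$ be the category of the sets $\{1,\dots,n\}$, $n\ge0$, and injections.
Regard a group as a category with one object, in which $g$ followed by $g'$ is $gg'$.
Then $\CalB$ is equivalent to the Grothendieck construction of the functor
$n\mapsto G^n$ on $\CalI$. By Thomason's theorem \cite{T}, the nerve of a Grothendieck
construction is naturally weakly equivalent to the homotopy colimit of the nerves.
Thus $|\CalB|\simeq\hocolim_{\CalI}(BG)^n$.

For a pointed {\it set\/} $Y$, the simplicial set $\hocolim_{\CalI}Y^n$ is the nerve
of the category of words in $Y$, whose morphisms permute letters and insert base
points. The words not containing the base point form a full subgroupoid with nerve
$\Gamma^+Y$. Deleting base points is right adjoint to its inclusion. So deletion gives
a weak equivalence $\hocolim_{\CalI}Y^n\to\Gamma^+Y$. This is natural in $Y$, since a
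pointed map acts on $\Gamma^+Y$ by substitution followed by deletion. Apply it in each
degree of the nerve of $G$ and take diagonals, to get
$\hocolim_{\CalI}(BG)^n\simeq\Gamma^+(BG)$.
\end{pf}

To join $\CalC$ to $\CalB$, we supply a labeled set with some extra, unlabeled points,
called {\it sinks}. Labeled points may merge with each other as before, or they may
fall into a sink. The functor $q$ records what falls into each sink.

\bigskip

{\bf Definition 5} Let $(X,T)$ and $(X',T')$ be pairs of finite sets, and call the
elements of $T$ and $T'$ sinks. An ordered map $f:X\amalg T\to X'\amalg T'$ is
{\it admissible\/} if every sink is sent to a sink and is the first element of its
fiber. The category $\CalE$ has as objects the triples $(X,a,T)$ with $a\in G^X$. A
morphism $(X,a,T)\to(X',a',T')$ is an admissible map $f$ such that
$$f_*(a,1)=(a',g)\quad\mbox{for some }g\in G^{T'}.$$
We put $q(X,a,T)=T$ and $q(f)=(f|_T,\,g)$.

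\bigskip

Composites of admissible maps are admissible. If $f$ is admissible, then $j=f|_T$ is
injective, and the fibers over $X'$ contain no sinks. Since sinks come first in their
fibers,
\begin{equation}\label{rule}
f_*(a,1)=(a',g)\quad\Longrightarrow\quad f_*(a,h)=(a',\,j_*(h)\,g)
\ \mbox{ for all }h\in G^T.
\end{equation}
Applied to the second of two composable morphisms, (\ref{rule}) shows that $\CalE$ is
a category and that $q:\CalE\to\CalB$ is a functor. The objects with no sinks form a
copy of $\CalC$.

\begin{prop}\label{fiber}
The inclusion of $|\CalC|$ in the homotopy fiber of $|q|$ over $\emptyset$ is a weak
equivalence.
\end{prop}

\begin{pf}
Let $U$ be a finite set. An object of $U\backslash q$ is an object $(X,a,T)$ of
$\CalE$ together with an injection $i:U\to T$ and an element $h\in G^T$. We write it
$(X,a,T;i,h)$ and view $h$ as a labeling of the sinks. By (\ref{rule}), a morphism to
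$(X',a',T';i',h')$ is exactly an admissible map $f$ with
$$fi=i'\qquad\mbox{and}\qquad f_*(a,h)=(a',h').$$
So there are functors $R_U:U\backslash q\to\CalC$ and $L_U:\CalC\to U\backslash q$,
given by
$$R_U(X,a,T;i,h)=(X\amalg T,(a,h)),\qquad L_U(X,a)=(X,a,U;\mathrm{id},1).$$
A morphism $(X,a)\to(X'\amalg T',(a',h'))$ of $\CalC$ extends in exactly one way to a
morphism $L_U(X,a)\to(X',a',T';i',h')$: each $u\in U$ must be put at the front of the
fiber over $i'(u)$, where its label $1$ does not affect the product. Thus $L_U$ is left
adjoint to $R_U$, and both are homotopy equivalences.

Now let $\beta=(j,g):U\to V$ be a morphism of $\CalB$, inducing
$\beta^*:V\backslash q\to U\backslash q$. The composite $R_U\,\beta^*L_V$ is the functor
$$\tau_g:\CalC\to\CalC,\qquad(X,a)\mapsto(X\amalg V,(a,g)).$$
The fold map $V\amalg V\to V$, with the first copy ordered before the second, and the
map $\emptyset\to V$ give natural transformations
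$$\tau_{g^{-1}}\tau_g\longrightarrow\tau_1\longleftarrow\mathrm{id}_{\CalC}.$$
The same holds with $g$ and $g^{-1}$ exchanged. So $\tau_g$ is a homotopy equivalence,
and therefore so is $\beta^*$. By (B), $|\emptyset\backslash q|$ maps to the homotopy
fiber by a weak equivalence. The composite of this map with $|L_\emptyset|$ is the
inclusion in the statement.
\end{pf}

It remains to contract $\CalE$. The reason this can be done is that the ways of
sinking at least one point of a given set form a contractible category.

\bigskip

{\bf Definition 6} For a nonempty finite set $W$, the category $\CalM_W$ has as
objects the pairs of finite sets $(X,T)$ together with an ordered map
$\psi:W\to X\amalg T$ whose image meets $T$. A morphism $\psi\to\psi'$ is an
admissible map $f$ with $f\psi=\psi'$ as ordered maps.

\begin{prop}\label{link}
$\CalM_W$ is contractible.
\end{prop}

\begin{pf}
For a nonempty subset $D\subseteq W$, let $\psi_D:W\to(W-D)\amalg D$ be the evident
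bijection, with $D$ as the set of sinks. For any object $\psi$, let
$m(\psi)\subseteq W$ consist of the first elements of the nonempty fibers of $\psi$
over sinks. This set is nonempty.

The only ordered map $f$ with $f\psi_D=\psi$ is $\psi\psi_D^{-1}$, and it is
admissible if and only if $D\subseteq m(\psi)$. Also $m(\psi_D)=D$. Hence
$D\mapsto\psi_D$ is a functor from the poset of nonempty subsets of $W$ to $\CalM_W$,
with right adjoint $m$. That poset has the terminal object $W$.
\end{pf}

\begin{prop}\label{total}
$\CalE$ is contractible.
\end{prop}

\begin{pf}
A {\it partial ordered map\/} $\phi:X\rightharpoonup X'$ is an ordered map to $X'$
from a subset of $X$, its {\it domain}. These compose as partial functions do, with
fibers ordered as in Definition 1. We define $\phi_*a$ as before, ignoring the labels
outside the domain. Let $\CalP$ be the category of labeled sets and partial ordered
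maps $\phi$ with $\phi_*a=a'$. It is contractible, since the empty set is terminal.

An admissible map $f:X\amalg T\to X'\amalg T'$ restricts to a partial ordered map
$p(f):X\rightharpoonup X'$ with domain $f^{-1}(X')$. So forgetting the sinks is a
functor $p:\CalE\to\CalP$. By (A), it suffices to show that
$\CalK=(Z,c)\backslash p$ is contractible for every labeled set $(Z,c)$.

An object of $\CalK$ is a triple $(X,T,\phi)$ with $\phi:Z\rightharpoonup X$, the
labeling of $X$ being necessarily $\phi_*c$. A morphism to $(X',T',\phi')$ is an
admissible map $f$ with $p(f)\phi=\phi'$; the condition on labels follows from this
equation. By the domain of an object we mean the domain of $\phi$. For
$W\subseteq Z$, let $e_W=(W,\emptyset,\mathrm{id}_W)$, an object with domain $W$. Two
facts are immediate.
\begin{itemize}
\item[(i)] If there is a morphism $y\to y'$, then the domain of $y$ contains that of
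$y'$.
\item[(ii)] A morphism $e_W\to(X,T,\phi)$ is an ordered map $\psi:W\to X\amalg T$
whose part over $X$ is $\phi$. If $\phi$ has domain $W$, there is exactly one.
\end{itemize}

Let $\CalK_n$ be the full subcategory of objects whose domain has at most $n$
elements. Then $\CalK_n=\CalK$ for large $n$, and by (ii) $\CalK_0$ has the initial
object $e_\emptyset$. For $n\ge1$, let $\CalK'_n$ be the full subcategory consisting
of $\CalK_{n-1}$ and the objects $e_W$ for which $W$ has $n$ elements. We finish by
applying (A) to each of the inclusions
$$\CalK_{n-1}\stackrel{\lambda}{\longrightarrow}\CalK'_n
\stackrel{\mu}{\longrightarrow}\CalK_n.$$

For $\lambda$, let $W$ have $n$ elements. By (ii), a morphism out of $e_W$ is an
arbitrary ordered map $\psi:W\to X\amalg T$, and its target lies in $\CalK_{n-1}$ if
and only if the image of $\psi$ meets $T$. Thus $e_W\backslash\lambda=\CalM_W$, which
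is contractible by Proposition~\ref{link}.

For $\mu$, let $y$ be an object whose domain $W$ has $n$ elements. By (i), the only
object of $\CalK'_n$ which can map to $y$ is $e_W$. By (ii), $e_W$ has exactly one
morphism to $y$ and exactly one to itself. Thus $\mu/y$ is a point.

Hence $\lambda$ and $\mu$ are homotopy equivalences for all $n\ge1$, and
$|\CalK|\simeq|\CalK_0|$ is contractible.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Base $\CalE$ at the object with $X=T=\emptyset$. By Propositions~\ref{fiber} and
\ref{total}, the natural maps
\begin{equation}\label{zigzag}
|\CalC|\longrightarrow\hofib|q|\longleftarrow\Omega|\CalB|
\end{equation}
are weak equivalences. By Proposition~\ref{base}, $|\CalC|$ is therefore naturally
weakly equivalent to $\Omega\Omega^\infty S^\infty(BG)$. Take homology with
coefficients in $k$ and apply Proposition~\ref{tor}.
\end{pf}

{\bf Remark} The proof also identifies the products. If we use only the finite sets
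$\{1,\dots,n\}$, then disjoint union makes $\CalC$, $\CalE$ and $\CalB$ strict
monoidal categories, and the two functors between them are strict monoidal. The maps
(\ref{zigzag}) are then homomorphisms of topological monoids, with paths multiplied
pointwise. On $\Omega|\CalB|$ this multiplication is homotopic to composition of
loops. So the isomorphism of Theorem~\ref{main} carries the product induced by
disjoint union to the Pontryagin product.

\end{document}
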